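\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wt}{\operatorname{wt}}

\title{Optimal Bounds on Factorizing Powers into Nyldon Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Every word is uniquely a lexicographically nondecreasing product of Nyldon words. Answering a question of Charlier, Philibert, and Stipulanti, Garg showed that for a primitive word $w$ and large $k$, the factorization of $w^k$ contains $k-K$ copies of the Nyldon conjugate of $w$, where $K\le\lfloor\log_2|w|\rfloor+1$. He asked whether $K$ is bounded by a constant. We prove that $K\le 4$, which is best possible. It follows that Nyldon conjugates can be computed in linear time and that no Nyldon word begins with a fourth power. For general Nyldon-like sets, we show that the best bound is exactly $\lceil\log_2|w|\rceil+1$, and that over $q$ letters it is $\log_2|w|-\log_2\log_q|w|+O(1)$. We also answer two questions of Garg on right Hall sets and Viennot sets.
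\end{abstract}

\section{Introduction}
The Chen--Fox--Lyndon Theorem \cite{chen} factorizes each word uniquely into a nonincreasing sequence of Lyndon words, and this property can serve as a recursive definition of Lyndon words. In 2014, Grinberg \cite{grinberg} asked what happens when the recursion is run with nondecreasing sequences, and he called the resulting words Nyldon words. Charlier, Philibert, and Stipulanti \cite{nyldon} proved that factorization into Nyldon words is again unique and that each primitive word has exactly one Nyldon conjugate. Garg \cite{garg} extended these facts to a family of right Hall sets which he named Nyldon-like sets. More recently, Kishi, Kai, Nakashima, Inenaga, and Bannai \cite{kishi} found the Nyldon factorizations of the Fibonacci and Thue--Morse words.

One basic difference between the two theories appears in the factorization of powers. If $w$ is primitive, the Lyndon factorization of $w^k$ contains at least $k-1$ copies of the Lyndon conjugate of $w$. In the Nyldon factorization, an incomplete copy of the conjugate at the right end can destroy several complete copies to its left. Charlier et al.\ gave a word for which only $k-4$ copies survive, and they asked whether for every $w$ the number of copies is eventually $k-K$ for some $K=K(w)$ \cite[Open Problem 38]{nyldon}. Garg proved that it is, with $K(w)\le\lfloor\log_2|w|\rfloor+1$ for Nyldon words and $K(w)\le\lfloor\log_2|w|\rfloor+2$ for any Nyldon-like set. We know of no later improvement. He asked for the best bound in both settings, and in particular whether a constant bound holds for Nyldon words \cite[Question 8.1]{garg}.

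In this paper, we answer these questions. Our main result (Theorem~\ref{thm:four}) is that
\[
K(w)\le 4
\]
for the Nyldon factorization of every primitive word $w$ over every alphabet, so the example of Charlier et al.\ is extremal. We start from Garg's idea of following a disturbance, which he calls an infection, as it moves from right to left through the copies of the conjugate. Our new observation is that a disturbance which crosses a Nyldon word expresses that word as a product of its own prefixes, of strictly decreasing lengths, with every second one followed by a copy of itself. Successive disturbances give nested products of this kind, and a descent argument shows that three of them cannot coexist.

In Section 3, we develop the facts we need about the first factor of a word. Along the way, we answer Questions 3.19 and 8.2 of \cite{garg}, on the recursive generation of right Hall sets and on powers in Viennot sets. In Section 4, we study the products of prefixes described above. In Section 5, we prove the main theorem and give two applications. In Section 6, we show that the logarithm cannot be removed for general Nyldon-like sets: we find the exact best bound, and we find the best bound over each fixed alphabet up to an absolute additive constant.

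\section{Background}
Let $A$ be a finite totally ordered alphabet with at least two letters, and let $A^+$ be the set of nonempty words over $A$. We write $|w|$ for the length of $w$ and $<$ for the lexicographic order, in which a word is greater than its proper prefixes. We often use the following two properties of this order.
\begin{enumerate}
\item[(L1)] If $u$ and $v$ are prefixes of the same word, then $u<v$ if and only if $|u|<|v|$.
\item[(L2)] If $p\le y\le q$ and $p$ is a prefix of $q$, then $p$ is a prefix of $y$.
\end{enumerate}
A word $u$ \emph{occurs at position} $i$ of $z$ if $yu$ is a prefix of $z$ for a word $y$ of length $i$. A nonempty word is \emph{primitive} if it is not a power of a shorter word, and the words $uv$ and $vu$ are \emph{conjugate}. For nonempty $x$, let $x^\omega=xxx\cdots$. Note that if $b$ is a prefix of $xb$, then $b$ is a prefix of $x^\omega$.

\begin{lemma}\label{lem:words}\cite{finewilf,lothaire}
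\begin{enumerate}
\item A primitive word $p$ occurs in $p^\omega$ only at positions divisible by $|p|$.
\item If $x^\omega$ and $y^\omega$ have a common prefix of length $|x|+|y|$, then $x$ and $y$ are powers of the same primitive word.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $G\subseteq A^+$ be a set with a total order $\prec$. A \emph{$G$-factorization} of $w$ is a sequence $(w_1,\dots,w_k)$ of words of $G$ with $w=w_1\cdots w_k$ and $w_1\preceq\dots\preceq w_k$. We call $(G,\prec)$ \emph{recursive} if $G$ consists of exactly those nonempty words that have no $G$-factorization with $k\ge2$.
\end{definition}

A recursive set contains the letters, and every nonempty word has at least one factorization over it. By induction on length, each total order on $A^+$ determines exactly one recursive set. The \emph{Nyldon words} are the recursive set determined by the lexicographic order.

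\begin{definition}
Consider the following conditions, each imposed whenever $f$, $g$, and $fg$ all lie in $G$:
\[
\text{(N)}\quad f\prec fg,\qquad\qquad \text{(R)}\quad g\prec fg,\qquad\qquad \text{(V)}\quad fg\prec f.
\]
A \emph{Nyldon-like set} \cite{garg} is a recursive set satisfying (N). A \emph{right Hall set} is a set that satisfies (R) and over which every nonempty word has exactly one factorization. A \emph{Viennot set} is a right Hall set satisfying (V).
\end{definition}

The Nyldon words form a Nyldon-like set, and every right Hall set is recursive. In a recursive set, $f,g,fg\in G$ forces $g\prec f$, so (N) implies (R). See \cite{melancon,reutenauer,viennot} for the general theory of Hall sets.

\begin{theorem}\label{thm:schutz}\cite{schutzen}
Suppose every nonempty word has exactly one $G$-factorization. Then every word of $G$ is primitive, and every primitive word has exactly one conjugate in $G$.
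\end{theorem}

At least half of the words of each length are primitive. Hence if $|A|=q$, such a set $G$ has at least $q^L/(2L)$ words of length $L$.

\begin{definition}
Let $G$ be a right Hall set, and let $w$ be a primitive word with conjugate $n\in G$. We let $K(w)$ be the integer $K$ such that, for all large $k$, exactly $k-K$ factors in the $G$-factorization of $w^k$ are equal to $n$. If there is no such integer, we put $K(w)=\infty$.
\end{definition}

\section{First Factors}
Garg asked whether a recursive set satisfying (R) must be a right Hall set, and whether this has an elementary proof \cite[Question 3.19]{garg}. Both answers are yes. The proof below adapts the suffix arguments that Charlier et al.\ used for Nyldon words \cite[Theorems 13, 14, and 20]{nyldon}.

For a word $w\in G$ that is not a letter, write $w=w'w''$, where $w''$ is the longest proper suffix of $w$ in $G$.

\begin{theorem}\label{thm:hall}
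Let $(G,\prec)$ be a recursive set satisfying \textup{(R)}, and let $w\in A^+$.
\begin{enumerate}
\item The word $w$ has exactly one $G$-factorization, and its last factor is the longest suffix of $w$ in $G$.
\item If $w\in G$ is not a letter, then $w'\in G$ and $w''\prec w'$.
\item If $w\in G$, then every proper suffix $s\in G$ of $w$ satisfies $s\prec w$.
\end{enumerate}
In particular, $G$ is a right Hall set.
\end{theorem}
\begin{proof}
We prove the three statements together by induction on $|w|$.

Statement (1) is clear if $w\in G$. Otherwise, take a $G$-factorization $(w_1,\dots,w_k)$ of $w$, and suppose that $s\in G$ is a suffix of $w$ longer than $w_k$. Then $s=yw_{i+1}\cdots w_k$ for some $i<k$ and some nonempty suffix $y$ of $w_i$. By (3), the last factor of $y$ is at most $w_i$. So the factors of $y$ followed by $w_{i+1},\dots,w_k$ form a $G$-factorization of $s$, contradicting $s\in G$. Thus $w_k$ is the longest suffix of $w$ in $G$, and the other factors are determined by induction.

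For (2), let $p$ be the last factor of $w'$. Since $w\in G$, we have $w''\prec p$. Suppose that $p\ne w'$. Then $pw''$ is a proper suffix of $w$, so by (1) its last factor is $w''$. Its factorization is therefore $(p,w'')$, which contradicts $w''\prec p$.

For (3), statement (2) and condition (R) give $w''\prec w$. Every other proper suffix of $w$ in $G$ is a proper suffix of $w''$, so it is smaller than $w''$ by induction.
\end{proof}

For the rest of this section, $G$ is a right Hall set. For a nonempty word $x$, let $F(x)$ denote the \emph{first factor} in the $G$-factorization of $x$. By Theorem~\ref{thm:hall}(3), all factors of a proper suffix of $u\in G$ are smaller than $u$. When $u$ is a letter, we regard every inequality $u''\preceq y$ as true.

The next lemma describes the effect of prepending a word of $G$. Its first three parts are the mechanism behind the factorization algorithm of \cite{nyldon}.

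\begin{lemma}\label{lem:prepend}
Let $u\in G$, and let $x$ have $G$-factorization $(x_1,\dots,x_r)$.
\begin{enumerate}
\item If $u\preceq x_1$, then $ux$ has factorization $(u,x_1,\dots,x_r)$.
\item If $u''\preceq x_1\prec u$, then $ux_1\in G$ and $(ux_1)''=x_1$.
\item If $G$ is Nyldon-like and $u''\preceq x_1\prec u$, then $F(ux)\succeq ux_1\succ u$.
\item If $G$ is Nyldon-like and $x_1\prec u$, then $x_1\prec F(ux)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate. For (2), a proper suffix of $ux_1$ longer than $x_1$ has the form $sx_1$, where $s$ is a nonempty proper suffix of $u$. The last factor of $s$ is at most $u''\preceq x_1$, so $sx_1\notin G$. Hence $x_1$ is the longest proper suffix of $ux_1$ in $G$. If $ux_1$ were not in $G$, its factorization would be $(u,x_1)$, contrary to $x_1\prec u$.

For (3), apply (2) repeatedly, until either (1) applies or $x$ is used up. This shows that $F(ux)=ux_1\cdots x_i$ for some $i\ge1$, and that $u,ux_1,\dots,ux_1\cdots x_i$ all lie in $G$. These words increase by (N).

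For (4), we induct on $|u|$. If $u''\preceq x_1$, we use (3). Otherwise $x_1\prec u''$, so $x_1\prec F(u''x)$ by induction. If $F(u''x)\prec u'$, then $F(u''x)\prec F(ux)$ by induction. If not, then $F(ux)=u'\succ u''\succ x_1$ by (1).
\end{proof}

We can now express $K(w)$ in terms of first factors. Clearly $K(w)=0$ when $w\in G$.

\begin{proposition}\label{prop:K}
Let $w\notin G$ be primitive, and write $w=sa$, where $n=as$ is the conjugate of $w$ in $G$. Then
\[
K(w)=1+\min\{j\ge0: F(n^ja)\succeq n\},
\]
where the minimum of the empty set is $\infty$. If $F(n^ja)\succeq n$ and $k>j$, then the factorization of $w^k$ consists of the factors of $s$, then $k-1-j$ copies of $n$, then the factors of $n^ja$.
\end{proposition}
\begin{proof}
We have $w^k=sn^{k-1}a$, and the factors of $s$ are smaller than $n$. This proves the last statement. Now take $j$ minimal. Then $F(n^ja)\ne n$: for $j=0$ this holds because $|a|<|n|$, and for $j\ge1$ equality would give $F(n^{j-1}a)\succeq n$. So all factors of $n^ja$ exceed $n$, and $K(w)=j+1$.

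Finally, suppose that some factor of some $w^k$ equals $n$. By Lemma~\ref{lem:words}(1), the suffix of $w^k$ starting at this factor is $n^ja$ for some $j$, and then $F(n^ja)=n$. So if the set is empty, $n$ is never a factor and $K(w)=\infty$.
\end{proof}

This answers Garg's question of whether $K(w)$ is finite in Viennot sets \cite[Question 8.2]{garg}.

\begin{corollary}
In a Viennot set, $K(w)\le1$ for every primitive word $w$.
\end{corollary}
\begin{proof}
Reversing every word and reversing the order turns a Viennot set into a right Hall set. So by Theorem~\ref{thm:hall}(3), every proper prefix of $n$ in $G$ is greater than $n$. In particular, $F(a)\succ n$.
\end{proof}

\begin{example}
In a general right Hall set, $K(w)$ can be infinite. Order the binary words so that $0\prec1\prec101\prec10101\prec\cdots$ come first, and order the remaining words by length and then lexicographically. Let $G$ be the resulting recursive set. Since $0$ is the least word, no other word of $G$ begins with $0$, and (R) follows. So $G$ is a right Hall set. By Lemma~\ref{lem:prepend}(2), we have $10\in G$, and by induction $(10)^i1\in G$ for all $i$. The factorization of $(01)^k$ is thus $(0,(10)^{k-1}1)$, so $K(01)=\infty$.
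\end{example}

To bound $K(w)$, we must bound how many times in a row a copy of $n$ can be broken by the text to its right. We give this event a name.

\begin{definition}
In a Nyldon-like set $G$, a \emph{cut} is a pair $(V,X)$ with $V\in G$ and $F(VX)\prec V$. We call $V$ the \emph{word} of the cut. Note that $X$ must be nonempty.
\end{definition}

\section{Chains and Ladders}
In this section and the next, $G$ is the set of Nyldon words. By (L1), a pair $(V,X)$ with $V$ Nyldon is a cut exactly when $F(VX)$ is a proper prefix of $V$.

\begin{lemma}\label{lem:first}
Let $x=uv$ with $u$ and $v$ nonempty.
\begin{enumerate}
\item If $u=F(x)$, then $F(v)\ge u$.
\item If $u$ is a proper prefix of $F(x)$, then $F(v)<u$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the word $F(v)$ is the second factor of $x$. For (2), write $f=F(x)=us$. The factors of $s$ are smaller than $f$, so the factorization of $v$ consists of the factors of $s$ followed by the factors of $x$ after the first. Hence $F(v)=F(s)$.

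We show that $F(s)<u$ by induction on $|f|$. If $|u|\ge|f'|$, then $s$ is a suffix of $f''$, so $F(s)\le f''<f'\le u$. Otherwise $f'=us_0$ and $s=s_0f''$ with $s_0$ nonempty. The last factor of $s$ is $f''$ by Theorem~\ref{thm:hall}(1), so $F(s)=F(s_0)$. This is smaller than $u$ by the inductive hypothesis for $f'$.
\end{proof}

The following lemma is the key to the main theorem. We obtain it by removing first factors from $V$ one at a time, computing them alternately with and without $X$.

\begin{lemma}\label{lem:chain}
Let $(V,X)$ be a cut. Then $V=c_1c_2\cdots c_t$ for some even $t\ge2$ and Nyldon prefixes $c_1,\dots,c_t$ of $V$ such that
\begin{enumerate}
\item $F(VX)=c_1>c_2>\dots>c_t>F(X)$, and
\item for each even $i<t$, the word $c_i$ is a prefix of $c_{i+1}\cdots c_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $v_0=V$. As long as $v_{i-1}$ is nonempty, define
\[
c_i=\begin{cases}F(v_{i-1}X)&\text{if $i$ is odd,}\\ F(v_{i-1})&\text{if $i$ is even,}\end{cases}
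\qquad\text{and}\qquad v_{i-1}=c_iv_i.
\]
We will see that $c_i$ is always a prefix of $v_{i-1}$, so that this makes sense. Suppose that $i$ is even, $v_i$ is nonempty, and
\begin{equation}\label{eq:invariant}
F(v_iX)<F(v_i).
\end{equation}
This holds for $i=0$. By (L1), the word $c_{i+1}=F(v_iX)$ is a proper prefix of $F(v_i)$, so $v_{i+1}$ is defined and nonempty. Applying Lemma~\ref{lem:first}(2) to $v_i$ and Lemma~\ref{lem:first}(1) to $v_iX$, we get
\[
c_{i+2}=F(v_{i+1})<c_{i+1}\le F(v_{i+1}X).
\]
By (L1), the word $c_{i+2}$ is a proper prefix of $F(v_{i+1}X)$, so by (L2) it is a proper prefix of $c_{i+1}$. Also, Lemma~\ref{lem:first}(2) applied to $v_{i+1}X$ gives $F(v_{i+2}X)<c_{i+2}$.

If $v_{i+2}$ is empty, we stop with $t=i+2$, and we have $F(X)<c_t$. Otherwise, Lemma~\ref{lem:first}(1) applied to $v_{i+1}$ gives
\begin{equation}\label{eq:even}
c_{i+3}=F(v_{i+2}X)<c_{i+2}\le F(v_{i+2}).
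\end{equation}
So \eqref{eq:invariant} holds for $i+2$, and (L1) and (L2) show that $c_{i+3}$ is a proper prefix of $c_{i+2}$. The process must end, so this proves (1) and shows that every $c_i$ is a prefix of $V$.

Now let $i$ be even with $0<i<t$. By \eqref{eq:even} we have $c_i\le F(v_i)$, and $F(v_i)<V$ because $v_i$ is a proper suffix of $V$. Since $c_i$ is a prefix of $V$, it is a prefix of $F(v_i)$ by (L2). As $v_i=c_{i+1}\cdots c_t$, this proves (2).
\end{proof}

We call the sequence $(c_1,\dots,c_t)$ constructed in this proof the \emph{chain} of the cut, and we call the $c_i$ its \emph{pieces}.

\begin{example}\label{exa:small}
The word $V=1011101$ is Nyldon, and $V1$ has factorization $(1011,1011)$. So $(V,1)$ is a cut, and its chain is $(1011,101)$. A longer chain appears in Example~\ref{exa:four}.
\end{example}

For the rest of this section, we fix a word $z$. All of the chains we consider consist of prefixes of $z$, so by (L1), comparing two pieces is the same as comparing their lengths.

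\begin{definition}
A \emph{ladder of height $k$} in $z$ is a sequence of $k$ cuts, whose words $V_1,\dots,V_k$ are prefixes of $z$, such that
\begin{enumerate}
\item the $k$ chains, written one after another, form a strictly decreasing sequence, and
\item the first term of this sequence, called the \emph{top} of the ladder, is smaller than every $V_i$.
\end{enumerate}
\end{definition}

Deleting the last cut of a ladder leaves a ladder. All of our ladders come from the following construction.

\begin{lemma}\label{lem:split}
Let $V_1>\dots>V_k$ be Nyldon prefixes of $z$, and let $T=V_1\cdots V_kY$ be a word with $F(T)<V_k$. Then the pairs $(V_i,V_{i+1}\cdots V_kY)$ for $1\le i\le k$ form a ladder with top $F(T)$, and all of its pieces are greater than $F(Y)$.
\end{lemma}
\begin{proof}
Let $T_i=V_i\cdots V_kY$ and $T_{k+1}=Y$. Suppose that $F(T_i)\le F(T)$, as holds for $i=1$. Then $F(T_i)<V_i$, so $(V_i,T_{i+1})$ is a cut. By Lemma~\ref{lem:chain}, its chain begins with $F(T_i)$ and ends with a piece greater than $F(T_{i+1})$. In particular $F(T_{i+1})<F(T)$, and we continue by induction.
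\end{proof}

Our goal is to bound the height of a ladder. We first record two restrictions on where pieces can occur.

\begin{lemma}\label{lem:sync}
Let $(c_1,\dots,c_t)$ be the chain of a cut whose word $V$ is a prefix of $z$.
\begin{enumerate}
\item Let $i$ be even, and suppose that $i<t$ or that $Vc_i$ is a prefix of $z$. If $yc_i$ is a prefix of $z$ and $|y|>|c_1\cdots c_{i-1}|$, then $|y|\ge|c_1\cdots c_i|$.
\item Any two positions at which $c_1c_2$ occurs in $z$ differ by more than $|c_2|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pieces are primitive by Theorem~\ref{thm:schutz}. In (1), the hypothesis and Lemma~\ref{lem:chain}(2) show that $c_ic_i$ occurs in $z$ at position $|c_1\cdots c_{i-1}|$. So the claim follows from Lemma~\ref{lem:words}(1).

For (2), suppose that two occurrences are at distance $\delta$, where $0<\delta\le|c_2|<|c_1|$. Then $c_1$ occurs at position $\delta$ of $c_1c_2$, which is a prefix of $c_1^\omega$. This contradicts Lemma~\ref{lem:words}(1).
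\end{proof}

The next lemma is a periodicity argument in the spirit of the three squares lemma of Crochemore and Rytter \cite{crochemore}.

\begin{lemma}\label{lem:fourth}
In a ladder of height at least $4$, the fourth chain has at least four pieces.
\end{lemma}
\begin{proof}
Let $a_i$ and $b_i$ be the first two pieces of the $i$th chain. Each $a_ib_i$ is a prefix of $z$, and $a_1>b_1>a_2>b_2>a_3>b_3>a_4>b_4$. Suppose that the fourth chain has only two pieces. Then its word is $a_4b_4$, so $|a_4b_4|>|a_1|$. Write $a_1=a_2x$ and $a_3=a_4y$, so that
\[
|x|+|y|<|a_1|-|a_4|<|b_4|.
\]
Both $a_2b_2$ and $a_2xb_2$ are prefixes of $z$, the latter because $b_2$ is a prefix of $b_1$. Hence $b_2$ is a prefix of $x^\omega$. In the same way, $b_4$ is a prefix of $y^\omega$. Since $b_4$ is also a prefix of $b_2$, Lemma~\ref{lem:words}(2) shows that $x$ and $y$ are powers of one primitive word $u$.

Now $a_3=a_4y$ is a prefix of $b_2$, so $a_4u$ is a prefix of $u^\omega$. By Lemma~\ref{lem:words}(1), the word $a_4$ is a power of $u$. This is impossible, since $a_4$ is primitive and $|a_4|>|b_4|>|u|$.
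\end{proof}

\begin{lemma}\label{lem:descent}
Suppose that three consecutive cuts of a ladder in $z$ are $(U,X_1)$, $(V,X_2)$, and $(W,X_3)$. Let $(f_1,\dots,f_r)$ and $(h_1,\dots,h_t)$ be the chains of the first two. If $r\ge4$ and
\[
\min(|V|,|W|)\ge|f_1f_2|+2|h_2|,
\]
then there is a ladder of height $6$ in $z$ with top $F(WX_3)$.
\end{lemma}
\begin{proof}
We have $|V|>|f_1f_2|>|h_1h_2|$, so $t\ge4$. Since $h_2$ is a prefix of $f_2$, the word $f_1h_2$ is a prefix of $z$, and Lemma~\ref{lem:sync}(1) gives $|f_1|\ge|h_1h_2|$. Therefore
\[
|f_1f_2|>|h_1h_2h_3|\qquad\text{and}\qquad |V|>|h_1h_2h_3h_4|.
\]
As $t$ is even, $t\ge6$.

Since $r\ge4$, the word $f_1f_2f_2$ is a prefix of $z$ by Lemma~\ref{lem:chain}(2), and hence so is $f_1f_2h_4$. Lemma~\ref{lem:sync}(1) with $i=4$ now gives $|f_1f_2|\ge|h_1h_2h_3h_4|$. So
\[
|W|\ge|h_1h_2h_3h_4|+2|h_2|>|h_1\cdots h_6|.
\]
Thus $WX_3$ begins with $h_1\cdots h_6$. Also $F(WX_3)$ is the first piece of the third chain, so it is smaller than $h_6$. Lemma~\ref{lem:split} gives the required ladder.
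\end{proof}

\begin{proposition}\label{prop:six}
There is no ladder of height $6$.
\end{proposition}
\begin{proof}
Suppose there is one in $z$, and choose one with the shortest top. For $i\le3$, let $a_i$ and $b_i$ be the first two pieces of the $i$th chain. Let $(f_1,\dots,f_r)$ and $(h_1,\dots,h_t)$ be the fourth and fifth chains.

By Lemma~\ref{lem:fourth}, we have $r\ge4$. Since $a_3f_2$ is a prefix of $z$, Lemma~\ref{lem:sync}(1) gives $|a_3|\ge|f_1f_2|$. The fifth word is longer than $a_1$, hence longer than $h_1h_2$, so $t\ge4$. Since $f_1h_2$ is a prefix of $z$, the same lemma gives $|f_1|\ge|h_1h_2|$.

It follows that $h_1h_2$ is a prefix of each of $b_1$, $b_2$, and $b_3$. So it occurs in $z$ at the three positions $|a_3|<|a_2|<|a_1|$. By Lemma~\ref{lem:sync}(2),
\[
|a_1|>|a_3|+2|h_2|\ge|f_1f_2|+2|h_2|.
\]
The fifth and sixth words are longer than $a_1$, so Lemma~\ref{lem:descent} applies to the last three cuts. It produces a ladder of height $6$ whose top is the first piece of the sixth chain. This piece is shorter than $a_1$, a contradiction.
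\end{proof}

\section{Powers and Nyldon Words}
We now show that no text on the right can break three consecutive copies of a Nyldon word.

\begin{theorem}\label{thm:three}
For every Nyldon word $n$ and every word $X$, the first Nyldon factor of $n^3X$ has $n$ as a prefix. Equivalently, $F(n^3X)\ge n$.
\end{theorem}
\begin{proof}
Suppose that $F(n^3X)<n$. We work with ladders in $z=n$.

\medskip
\noindent\textbf{Step 1}: \emph{The first two levels.} The pair $(n,n^2X)$ is a cut. Let $(e_1,\dots,e_r)$ be its chain, so that $F(n^2X)<e_r$. Apply Lemma~\ref{lem:split} to $n^2X=e_1\cdots e_r\cdot nX$. The resulting chains of $e_1,\dots,e_r$ form a sequence $d_1>\dots>d_m$ of Nyldon prefixes of $n$ with product $n$. Here $m\ge2r$ is even, and
\[
d_1=F(n^2X)<e_r,\qquad F(nX)<d_m.
\]
Applying Lemma~\ref{lem:split} again, to $nX=d_1\cdots d_m\cdot X$, we get a ladder of height $m$ with words $d_1,\dots,d_m$. By Proposition~\ref{prop:six}, we have $m<6$. Hence $r=2$, $m=4$, and
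\[
e_1=d_1d_2,\qquad e_2=d_3d_4.
\]
In particular, both $d_1d_2$ and $d_3d_4$ are prefixes of $n$.

Let $(c_1,\dots,c_t)$ and $(g_1,g_2,\dots)$ be the chains of $d_1$ and $d_2$ in this last ladder, and let $T=d_3d_4X$. The chain of $d_3$ begins with $F(T)$, so
\begin{equation}\label{eq:order}
d_4>c_1>\dots>c_t>g_1>g_2>F(T).
\end{equation}

\medskip
\noindent\textbf{Step 2}: \emph{We have $t\ge4$.} Since $c_2$ is a prefix of both $d_2$ and $d_4$, the words $d_1c_2$ and $d_3c_2$ are prefixes of $n$. Also $|d_3|>|c_1|$. Lemma~\ref{lem:sync}(1) therefore gives $|d_3|\ge|c_1c_2|$. As $d_1$ is longer than $d_3$, it follows that $t>2$.

\medskip
\noindent\textbf{Step 3}: \emph{A new ladder.} Since $d_1<e_2$, the word $T=e_2X$ begins with $d_1$, and hence with $c_1c_2c_3c_4$. By \eqref{eq:order} and Lemma~\ref{lem:split}, there is a ladder of height $4$ with words $c_1,c_2,c_3,c_4$ and top $F(T)$. Let its first three chains be
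\[
(a_1,a_2,\dots),\qquad (f_1,f_2,\dots),\qquad (h_1,h_2,\dots),
\]
so that $a_1=F(T)$.

By \eqref{eq:order}, the word $a_2$ is a prefix of both $c_2$ and $g_2$. So $c_1a_2$ and $g_1a_2$ are prefixes of $n$. Since $|g_1|>|a_1|$, Lemma~\ref{lem:sync}(1) gives $|g_1|\ge|a_1a_2|$. Hence $c_2$, $c_3$, and $c_4$ are all longer than $a_1a_2$. In particular, the second and third chains have at least four pieces each.

The words $a_1f_2$ and $f_1h_2$ are prefixes of $n$, so two more applications of Lemma~\ref{lem:sync}(1) give $|a_1|\ge|f_1f_2|$ and $|f_1|\ge|h_1h_2|$. Then $|a_2|>|f_1|>2|h_2|$, and so
\[
|c_3|>|c_4|>|a_1a_2|>|f_1f_2|+2|h_2|.
\]
By Lemma~\ref{lem:descent}, applied to the cuts with words $c_2$, $c_3$, and $c_4$, there is a ladder of height $6$. This contradicts Proposition~\ref{prop:six}.
\end{proof}

\begin{theorem}\label{thm:four}
For the Nyldon factorization, every primitive word $w$ satisfies $K(w)\le4$. More precisely, suppose that $w$ is not Nyldon, and write $w=sa$, where $n=as$ is its Nyldon conjugate. Then for every $k\ge4$, the Nyldon factorization of $w^k$ consists of the factors of $s$, then $k-4$ copies of $n$, then the factors of $n^3a$.
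\end{theorem}
\begin{proof}
Combine Proposition~\ref{prop:K} with Theorem~\ref{thm:three} for $X=a$.
\end{proof}

The bound is attained by arbitrarily long binary words. The case $N=4$ of the following family is the example of Charlier et al., which is also worked out in \cite[Example 4.7]{garg}.

\begin{example}\label{exa:four}
Fix $N\ge3$, and put
\[
c_1=101^{N-1}\cdot101^{N-3},\qquad c_2=101^N,\qquad c_3=101^{N-1},\qquad c_4=101^{N-2},
\]
\[
d_1=c_1c_2=101^N01^{N-2}01^N,\qquad d_2=c_3c_4=101^N01^{N-2},\qquad n=d_1d_2.
\]
By Lemma~\ref{lem:prepend}(2), each word $101^j$ is Nyldon, with $(101^j)''=1$ for $j\ge1$. The same lemma then shows in turn that $c_1$, $d_1$, $d_2$, and $n$ are Nyldon, with $c_1''=101^{N-3}$, $d_1''=c_2$, and $d_2''=c_4$.

We have $n1=c_1c_2c_3c_3$. Lemma~\ref{lem:prepend}(3) gives $F(c_2c_3c_3)\ge c_2c_3>c_1$, so $F(n1)=c_1$. Next, $c_4\le c_1<d_2$, so the same lemma gives $F(d_2n1)\ge d_2c_1$. The word $d_2c_1$ begins with $101^N01^{N-1}$, so it is greater than $d_1$. Hence $F(n^21)=d_1<n$.

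Let $w$ be obtained from $n$ by moving its first letter to the end. Then $K(w)=4$ by Proposition~\ref{prop:K} and Theorem~\ref{thm:four}. For $N=3$, this is the word $w=011101011110111011$. The cuts $(n,1)$ and $(n,n1)$ have chains $(c_1,c_2,c_3,c_4)$ and $(d_1,d_2)$, respectively.
\end{example}

\begin{remark}
The values taken by $K$ on Nyldon factorizations are exactly $0$, $2$, $3$, and $4$. The value $1$ is impossible because $F(a)$ is a proper prefix of $n$. We have $K(01)=2$, and Example~\ref{exa:small} and Lemma~\ref{lem:prepend}(3) give $K(0111011)=3$.
\end{remark}

Garg showed that the factorization algorithm of \cite{nyldon} can be run in linear time, and that the Nyldon conjugate of $w$ can be found in time $O(|w|\log|w|)$ \cite[Section 5]{garg}. Our bound removes the logarithm.

\begin{corollary}
Over a fixed alphabet, the Nyldon conjugate of a primitive word $w$ can be computed in time $O(|w|)$.
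\end{corollary}
\begin{proof}
Factorize $w^5$ in linear time. By Theorem~\ref{thm:four}, some factor has length $|w|$. Any such factor is a Nyldon word conjugate to $w$.
\end{proof}

We also obtain a large family of forbidden prefixes, which bears on \cite[Open Problem 11]{nyldon}.

\begin{corollary}\label{cor:prefix}
No Nyldon word begins with $u^4$ for a nonempty word $u$.
\end{corollary}
\begin{proof}
We may assume that $u$ is primitive. Write $u=sa$, where $n=as$ is Nyldon and $s$ is nonempty. For any word $Y$, we have $u^4Y=s\cdot n^3aY$. The last factor of $s$ is at most $n$, and $n\le F(n^3aY)$ by Theorem~\ref{thm:three}. So $u^4Y$ has a Nyldon factorization with at least two factors.
\end{proof}

\section{Powers and Nyldon-like Sets}
The previous two sections depend on property (L2). We now show that in a general Nyldon-like set $(G,\prec)$, the number $K(w)$ can be logarithmic in $|w|$. As in Garg's proof of his upper bound, the logarithm comes from a doubling at each copy of $n$.

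Let $(V,X)$ be a cut. By Lemma~\ref{lem:prepend}, the word $V$ is not a letter, and
\begin{equation}\label{eq:cut}
F(X)\prec V''\qquad\text{and}\qquad F(X)\prec F(VX).
\end{equation}
The \emph{interval} of the cut is the nonempty set of $g\in G$ with $F(X)\prec g\preceq F(VX)$. We call cuts \emph{disjoint} if their intervals are pairwise disjoint.

\begin{lemma}\label{lem:double}
Let $(V,X_1),\dots,(V,X_J)$ be disjoint cuts, listed in increasing order of their intervals, where $J\ge1$.
\begin{enumerate}
\item For $i<J$, the pairs $(V'',X_i)$ and $(V',V''X_i)$ are cuts, and their intervals partition the interval of $(V,X_i)$.
\item We have $|V|\ge2^J$. If every $F(X_i)$ is at least the first letter of $V$, then $|V|>2^J$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i<J$, disjointness and \eqref{eq:cut} give
\[
F(VX_i)\preceq F(X_J)\prec V''\prec V'.
\]
So $(V',V''X_i)$ is a cut. By \eqref{eq:cut}, we then have $F(V''X_i)\prec F(VX_i)\prec V''$, so $(V'',X_i)$ is a cut as well. This proves (1).

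Thus $V'$ and $V''$ each have $J-1$ disjoint cuts, and $|V|\ge2^J$ follows by induction. For the last claim, let $d$ be the first letter of $V$. If $J=1$ and $|V|=2$, then $F(X_1)\prec V''\prec V'=d$, contrary to the hypothesis. If $J\ge2$, the hypothesis passes to the cuts of $V'$, since $F(V''X_i)\succ F(X_i)\succeq d$. So $|V'|>2^{J-1}$ by induction, and $|V|>2^J$.
\end{proof}

For the lower bounds, give each letter a positive weight, nondecreasing along $A$, and let $\wt(x)$ be the sum of the weights of the letters of $x$. Order $A^+$ by weight, breaking ties lexicographically. The resulting recursive set satisfies (N), and we call it a \emph{weighted set}. When all letters have the same weight, it is a classical Hall set ordered by length.

\begin{lemma}\label{lem:level}
In a weighted set $G$, let $b_1\succ\dots\succ b_{r+1}$ be words of $G$, with $r\ge2$ even, and let $x$ be a word with $F(x)=b_{r+1}$. Suppose that $b_i''\preceq b_{r+1}$ and $\wt(b_ib_{i+1})>\wt(b_1)$ for all even $i\le r$. Then $F(b_1\cdots b_rx)=b_1$.
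\end{lemma}
\begin{proof}
Let $i$ be even, and suppose that $y=b_{i+1}\cdots b_rx$ satisfies $F(y)=b_{i+1}$. By Lemma~\ref{lem:prepend}(3), we have $F(b_iy)\succeq b_ib_{i+1}\succ b_1\succeq b_{i-1}$. Hence $F(b_{i-1}b_iy)=b_{i-1}$. Now induct downward from $i=r$.
\end{proof}

\begin{lemma}\label{lem:tree}
In a weighted set $G$, let $J\ge1$, and let $c_1\succ\dots\succ c_{2^J}$ be words of $G$. Suppose that $\wt(c_1)<2$, that $\wt(c_t)=1$ for $t\ge2$, and that $c_t''\preceq c_{2^J}$ for all $t$. Then $n=c_1\cdots c_{2^J}$ lies in $G$, and every word $x$ with $F(x)=c_1$ satisfies $F(n^ix)\prec n$ for $0\le i<J$.
\end{lemma}
\begin{proof}
For $0\le i\le J$, divide $n$ into \emph{blocks of level $i$}, each a product of $2^i$ consecutive words $c_t$, and let $p_i$ be the first of them. Blocks of level $i$ have weight in $[2^i,2^i+1)$, so blocks of a lower level are smaller. The blocks of one level decrease from left to right. Indeed, all but possibly the first have the same weight, and blocks of equal weight are compared by their initial words $c_t$, none of which is a prefix of another.

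By Lemma~\ref{lem:prepend}(2) and induction on $i$, every block $b$ of level $i\ge1$ lies in $G$, and $b''$ is its right half. In particular, $n\in G$.

We claim that $F(n^ix)=p_i$ for $0\le i<J$, which proves the lemma. This is given for $i=0$. For $1\le i<J$, apply Lemma~\ref{lem:level} to the blocks of level $i$ and the word $n^{i-1}x$, whose first factor is $p_{i-1}$. The hypotheses hold because $p_{i-1}$ is the largest block of level $i-1$ and $2^i+2^{i-1}\ge2^i+1>\wt(p_i)$.
\end{proof}

\begin{theorem}\label{thm:like}
In any Nyldon-like set, every primitive word $w$ of length $\ell\ge2$ satisfies
\[
K(w)\le\lceil\log_2\ell\rceil+1.
\]
For every $\ell\ge2$, equality holds for some word of length $\ell$ in some Nyldon-like set over at most $\ell$ letters.
\end{theorem}
\begin{proof}
Suppose that $K(w)\ge J+2$ with $J\ge1$, and use the notation of Proposition~\ref{prop:K}. Then $F(n^ia)\prec n$ for $0\le i\le J$, so the pairs $(n,n^{i-1}a)$ for $1\le i\le J$ are cuts. Their intervals are consecutive, so they are disjoint. Each word $n^{i-1}a$ begins with the first letter $d$ of $n$, so its first factor is at least $d$ by parts (1) and (3) of Lemma~\ref{lem:prepend}. Lemma~\ref{lem:double}(2) gives $2^J<\ell$, which proves the bound.

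For $\ell=2$, equality holds for the word $01$ and the Nyldon words. For $\ell\ge3$, put $J=\lceil\log_2\ell\rceil-1$ and $A=\{0,1,\dots,2^J\}$. Give the letter $0$ weight $1/\ell$ and all other letters weight $1$. Let
\[
c_1=10^{\ell-2^J},
\]
and let $c_2,\dots,c_{2^J}$ be the letters greater than $1$, in decreasing order. By Lemma~\ref{lem:prepend}(2), we have $c_1\in G$ and $c_1''=0$. Also $1<\wt(c_1)<2$, so the hypotheses of Lemma~\ref{lem:tree} hold, and $n=c_1\cdots c_{2^J}$ is a word of $G$ of length $\ell$.

Lemma~\ref{lem:level} with $b_t=c_t$ and $x=1$ gives $F(n1)=c_1$. Then Lemma~\ref{lem:tree} with $x=n1$ gives $F(n^i1)\prec n$ for $1\le i\le J$, and this also holds for $i=0$. By Proposition~\ref{prop:K}, moving the first letter of $n$ to the end gives a word $w$ with $K(w)\ge J+2$.
\end{proof}

This construction uses many letters. Over a fixed alphabet, there are too few short words for it to work, and the bound improves by a second-order term.

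\begin{theorem}\label{thm:fixed}
Let $|A|=q$ and $\ell\ge q$, and put $M=\log_2\ell-\log_2\log_q\ell$. In any Nyldon-like set over $A$, every primitive word $w$ with $|w|\le\ell$ satisfies $K(w)\le M+6$. In the weighted set with equal weights, some primitive word $w$ with $|w|\le\ell$ satisfies $K(w)\ge M-2$.
\end{theorem}
\begin{proof}
Since $M\ge0$, we may assume for the upper bound that $K(w)=J+2$ with $J\ge1$. As in the previous proof, the conjugate $n$ has $J$ disjoint cuts. Applying Lemma~\ref{lem:double}(1) through $J-1$ rounds, we obtain $n=V_1\cdots V_m$ with $m=2^{J-1}$, together with one cut of each $V_t$. The intervals of these $m$ cuts partition the lowest of the original intervals, so the cuts are disjoint.

By Lemma~\ref{lem:double}(2), a word of length $i$ appears at most $i\le q^i$ times among $V_1,\dots,V_m$. So the number of $t$ with $|V_t|\le\frac14\log_q\ell$ is at most
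\[
\sum_{1\le i\le\frac14\log_q\ell}q^{2i}\le2\sqrt\ell.
\]
If $m\ge4\sqrt\ell$, then at least half of the $V_t$ are longer than this, so $\ell\ge\frac m8\log_q\ell$. If $m<4\sqrt\ell$, the same inequality holds because $\log_q\ell\le2\sqrt\ell$. Hence $J-1\le M+3$, and $K(w)\le M+6$.

For the lower bound, let $L=\lceil\log_q(2\ell)\rceil$ and $J=\lfloor\log_2(\ell/L)\rfloor$. We have $L\le3\log_q\ell$, so $J+1>M-2$. If $J\le0$, any primitive word of length $2$ outside $G$ will do. Otherwise, scale the weights so that each letter has weight $1/L$. Since $2^J\le\ell/L\le q^L/(2L)$, we can choose words $c_1\succ\dots\succ c_{2^J}$ of length $L$ in $G$. Their product $n$ has length at most $\ell$. By Lemma~\ref{lem:tree} with $x=c_1$ and Proposition~\ref{prop:K}, the word $w=c_2\cdots c_{2^J}c_1$ satisfies $K(w)\ge J+1$.
\end{proof}

\section{Further Directions}
Corollary~\ref{cor:prefix} excludes fourth powers as prefixes of Nyldon words. Squares do occur, as the Nyldon word $1011010$ shows. We have not been able to decide the remaining case.

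\begin{question}
Can a Nyldon word begin with a cube?
\end{question}

We have seen that $K$ is at most $1$ in Viennot sets, at most $4$ for Nyldon words, unbounded in some Nyldon-like sets, and infinite for some words in other right Hall sets. It would be interesting to explain this range in terms of the order.

\begin{question}
For which right Hall sets is $K(w)$ finite for every primitive word $w$? For which is it bounded independently of $w$?
\end{question}

\end{document}
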